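\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Laws of $\alpha$- and $\beta$-relaxation for topological moments]{Exact asymptotic laws of $\alpha$- and $\beta$-relaxation for interacting topological moments in a supercooled liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A supercooled liquid is modelled by randomly placed, randomly biased two-level disclination and dislocation moments. They interact through the $r^{-3}$ and $r^{-5}$ kernels of the continuous theory of defects, and the coupling of the two subsystems is retained. The equilibrium lifetimes of the moments are estimated rigorously in the thermodynamic limit. It is proved that the activation energy of the dislocation lifetime is bounded, whereas the mean disclination lifetime obeys the super-Arrhenius law $T\ln\tau_\alpha\sim T_*\ln(1/T)$. The constant $T_*$ is found explicitly. At every temperature the disclination persistence function has a Kohlrausch tail with exponent $T/(T+T_*)$. The mean rate of rearrangements has a bounded activation energy, so it decouples from $\tau_\alpha$.
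\end{abstract}
\maketitle

\section{Introduction}

The locally preferred packing of a cold liquid usually cannot be continued through the whole of space. Such a liquid may be regarded as a locally ordered medium threaded by disclinations and dislocations \cite{Nelson,Tarjus}. Vasin \cite{V08} reduced the screened loops of these defects to point topological moments, with an interaction decaying as $r^{-3}$ for disclinations and as $r^{-5}$ for dislocations. By analogy with the theory of frustration-limited domains, he concluded that the first subsystem gives non-Arrhenius $\alpha$-relaxation and the second gives Arrhenius $\beta$-relaxation. No relaxation time was calculated there.

Later gauge theories arrive at a Vogel--Fulcher law by approximate field-theoretical methods \cite{V11,SV26}. Elastic interactions have also been studied through rate equations \cite{Trachenko} and elastoplastic models \cite{OB}. The far tails of multipolar potentials have been calculated for independent moments \cite{Novikov}. Rigorous super-Arrhenius results without imposed kinetic constraints are scarce. For the relaxation time of the triangular plaquette model in infinite volume, the recent bounds are $c/T^2\le\ln\tau\le e^{C/T}$ at low $T$ \cite{BHM}.

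In this paper we prove the dichotomy proposed in \cite{V08} for the lifetimes of the moments, and we determine the non-Arrhenius law. The upper and lower bounds coincide, including the leading constant. They hold for the fully interacting three-dimensional system, with no assumption on its phase diagram. To our knowledge such bounds have not been obtained before for an equilibrium system with $r^{-3}$ interactions.

\section{The Hamiltonian of the topological moments}

In \cite{V08} a moment is a tensor ${\bf Q}\propto\nu(1-3{\bf e}{\bf e})$, where $\nu$ is the Frank index. Two disclination moments have an energy proportional to ${\rm tr}\,[{\bf Q}(1-3{\bf n}{\bf n}){\bf Q}']/r^3$, where ${\bf n}$ is the direction between them. We take the uniaxial case, with a common axis ${\bf e}$, and let the sign $\sigma=\pm1$ of $\nu$ be the dynamical variable. Since $(1-3{\bf e}{\bf e})^2=1+3{\bf e}{\bf e}$, the pair energy is $-\sigma\sigma'\Omega({\bf n})/r^3$ with
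\begin{equation}\label{omega}
\Omega({\bf n})=g\,[3({\bf e}\cdot{\bf n})^2-1],\qquad g>0.
\end{equation}
Below, $\Omega$ may be any nonzero smooth even function with zero mean on the sphere.

Consider a periodic cubic lattice whose side $L$ is a power of two. Independently of the others, each site holds a disclination moment, holds a dislocation moment, or is empty. The probabilities $p_\alpha$, $p_\beta$, $p_0$ of these cases are positive. The amorphous surroundings make the two signs inequivalent, which we describe by biases $b_x$. They are bounded, identically distributed, and independent of each other and of the occupation. Their distribution may be arbitrarily narrow, but it is not a single point. Occupations and biases are frozen and will be called the disorder. The energy is
$$
U=-\frac12\sum_{x\ne y}J_{xy}\sigma_x\sigma_y-\sum_xb_x\sigma_x ,
$$
with sums over occupied sites. The symmetric coupling $J_{xy}$ depends only on $x-y$ and on the two species. For two disclination moments it equals $K(x-y)$, where
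$$
K(x)=\Omega(x/|x|)\,|x|^{-3}\chi(|x|/L).
$$
The smooth cutoff $0\le\chi\le1$ equals $1$ on $[0,1/8]$ and $0$ beyond $1/4$. For all other pairs we assume only $|J_{xy}|\le C|x-y|^{-4}$. This covers the $r^{-5}$ dislocation kernel, and it allows a mixed term, which was dropped in \cite{V08}.

Each moment flips with the Glauber rate
$$
\gamma_x=\frac1{1+\exp(2\sigma_xh_x/T)},\qquad h_x=b_x+\sum_{y\neq x}J_{xy}\sigma_y .
$$
The dynamics starts from the Gibbs distribution $\pi$, whose averages are written $\av{\cdot}$. The symbols $\PP$ and $\EE$ include the disorder as well.

Let $\Phi_\alpha(t)$ be the probability that the moment at the origin does not flip up to time $t$, given that it is a disclination moment. Define $\Phi_\beta(t)$ in the same way for a dislocation moment, and put
$$
\tau_\alpha=\int_0^\infty\Phi_\alpha\,dt,\qquad \tau_\beta=\int_0^\infty\Phi_\beta\,dt .
$$
These persistence functions equal the orientational correlation functions of a probe molecule that is reoriented at random at each flip. Let $w_\alpha$ be the mean flip rate of a disclination moment. The mean persistence time and the mean rate are the usual measures of structural relaxation and of translational mobility, respectively \cite{JGC}.

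Write $u_+=\max(u,0)$ and set
$$
A=\int_{S^2}\Omega({\bf n})_+\,d{\bf n},\qquad T_*=\frac{2A}3 .
$$
For (\ref{omega}) one has $A=4\pi g\int_{1/\sqrt3}^1(3z^2-1)\,dz$, so that $T_*=16\pi g/(9\sqrt3)$. We shall prove that
\begin{eqnarray}
T\ln\tau_\alpha=(T_*+o(1))\ln(1/T)\qquad(T\to0),\label{R1}\\
\Phi_\alpha(t)=\exp\left(-t^{\,T/(T+T_*)+o(1)}\right)\qquad(t\to\infty,\ \mbox{any }T>0),\label{R2}\\
c\,e^{E_1/T}\le\tau_\beta\le2e^{E_2/T},\qquad
e^{-t}\le\Phi_\beta(t)\le\exp\left(-te^{-E_2/T}/2\right),\label{R3}\\
e^{-E_3/T}/2\le w_\alpha\le1 .\label{R4}
\end{eqnarray}
The positive constants $c$, $E_1$, $E_2$, $E_3$ do not depend on $T$ or $L$. In (\ref{R1}) and (\ref{R2}) the limit $L\to\infty$ is taken first, and the formulas hold for both the upper and the lower limit.

From now on $T\le T_1$, where $T_1$ is arbitrary but fixed. The constants $c$, $C$ and those in $O(\cdot)$ depend only on the model and on $T_1$. The radii $s$ and $R$ are powers of two. The number $\ep>0$ is small, and ``large $R$'' means $R\ge R_0(\ep)$, with $R_0$ independent of $T$ and $L$.

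\section{The elastic field on successive length scales}

Let $\Gamma_s$ be the shell $s<|y|\le2s$. Comparison of sums with integrals gives
\begin{equation}\label{shell}
\sum_{\Gamma_s}K=O(1/s),\qquad \sum_{\Gamma_s}K_+\le A\ln2+O(1/s),
\end{equation}
with equality in the second relation when $2s\le L/8$. We may therefore choose a bounded value $K(0)$ such that $\sum_xK(x)=0$. Convolution with $K$ then annihilates constants. Moreover,
\begin{equation}\label{smooth}
\fl |K(x)|\le\frac C{(1+|x|)^3},\qquad
|K(x)-K(x')|\le\frac{C|x-x'|}{(1+\min(|x|,|x'|))^4}.
\end{equation}
The convolution is bounded on $\ell^2$, uniformly in $L$:
\begin{equation}\label{norm}
\|K\|\le\Lambda .
\end{equation}
Indeed, in $\sum K(x)e^{iqx}$ the part with $|x|\le1/|q|$ is bounded by (\ref{shell}) and $|e^{iqx}-1|\le|q||x|$. The remaining part is bounded by (\ref{smooth}), after summation by parts along the largest component of $q$.

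Let $\eta_y$ be the indicator of disclination sites. Put $S_y=\sigma_y$ on these sites and $S_y=0$ elsewhere, and define
$$
H_s=\sum_{|y|>s}K(y)S_y,\qquad \xi_s=\sum_{y\in\Gamma_s}K(y)\eta_y .
$$
Given a large number $\lambda$, call a disclination moment excited if $\sigma_yh_y\le-\lambda/2$. Let $s^3n_s$ be the number of excited moments in $\Gamma_s$.

A strong field aligns almost all moments of the next shell. (A similar passage from scale to scale is used for obstacle problems in \cite{ALS}.) For a disclination site $y\in\Gamma_s$, (\ref{smooth}) gives
$$
h_y=H_{2s}+\sum_{|z|\le4s}K(y-z)S_z+O(1).
$$
By (\ref{norm}), the squares of the middle term sum over $y$ to at most $Cs^3$. Hence, if $H_{2s}\ge\lambda$, then $h_y\ge\lambda/2$ at all but $Cs^3/\lambda^2$ of these sites. Wherever $h_y\ge\lambda/2$, either $\sigma_y=1$ or the moment is excited. The negative sign is treated alike, so
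\begin{equation}\label{step}
|H_s-H_{2s}-\xi_s\,{\rm sgn}\,H_{2s}|\le C(\lambda^{-2}+n_s)\quad\mbox{if }|H_{2s}|\ge\lambda .
\end{equation}
In all cases $|H_s-H_{2s}|\le C$. Iteration over the scales between two powers of two $r<r'$ yields
\begin{equation}\label{chain}
|H_r|\le\max(|H_{r'}|,\lambda+C)+\sum_{r\le s<r'}\left[(\xi_s)_++C\lambda^{-2}+Cn_s\right].
\end{equation}
Both inequalities hold for every configuration.

Excited moments are rare. By (\ref{norm}), flipping any $k$ of them lowers the energy by at least $(\lambda-4\Lambda)k\ge\lambda k/2$. So $k$ prescribed moments are all excited with probability at most $e^{-\lambda k/2T}$. For $k=\lceil s^3/\lambda^2\rceil$ there are at most $(C\lambda^2)^k$ ways to choose them in $\Gamma_s$. Thus, for large $\lambda$ and every disorder,
\begin{equation}\label{peierls}
\pi(n_s>\lambda^{-2})\le\exp(-s^3/4\lambda T).
\end{equation}

The errors in (\ref{chain}) cannot be summed over an unlimited number of scales, so very distant moments need a separate argument. It is given in appendix 2. The outcome is that for large $R$ and $\lambda=(\ep/4)\ln R$ there is a power of two $\rho>R$, with $\ln\rho\le C\ln^2R$, such that
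\begin{equation}\label{veryfar}
\PP(|H_\rho|>3\lambda)\le4e^{-R^3}\qquad\mbox{for all }L.
\end{equation}
Apply (\ref{chain}) between $R$ and $\rho$ with this $\lambda$. Hoeffding's inequality and (\ref{shell}) give $\PP(\xi_s>\lambda^{-2})\le\exp(-cs^3/\lambda^4)$ for $s\ge R$. Outside these events and those of (\ref{peierls}), the sum in (\ref{chain}) is at most $C\lambda^{-2}\ln\rho\le C/\ep^2\le\lambda$. Therefore, for large $R$,
\begin{equation}\label{far}
\PP(|H_R|>\ep\ln R)\le\exp(-R^{3-\ep}).
\end{equation}

\section{The Arrhenius processes}

Fix a disorder in which the origin is occupied, and let $\phi(t)$ be the persistence probability there. It equals the mean of $\exp(-\int_0^t\gamma_0\,dt')$ over the dynamics in which $\sigma_0$ is held fixed. That dynamics is still reversible with respect to $\pi$. Jensen's inequality, applied to the average over trajectories and to the time average, gives
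\begin{equation}\label{jensen}
e^{-t\av{\gamma_0}}\le\phi(t)\le\av{e^{-t\gamma_0}}.
\end{equation}
Since $h_0$ does not depend on $\sigma_0$, we also have
\begin{equation}\label{rate}
\fl \frac12e^{-2|h_0|/T}\le\gamma_0\le1,\qquad
\av{\gamma_0}=\frac12\av{\cosh^{-2}(h_0/T)}\le2\av{e^{-2|h_0|/T}}.
\end{equation}

The couplings of a dislocation moment are summable, so $|h_0|\le E_2/2$ for a constant $E_2$. This gives the bounds on $\Phi_\beta$ and the upper bound on $\tau_\beta$ in (\ref{R3}). Next choose $E_1>0$ with $\PP(|b_0|\ge E_1)>0$. If a sufficiently large fixed neighbourhood of such a moment is empty, then $|h_0|\ge E_1/2$. This happens with positive probability, so $\tau_\beta\ge ce^{E_1/T}$.

For a disclination moment $h_0=(KS)(0)+O(1)$. Its mean square is bounded, by (\ref{norm}) and translation invariance. Jensen's inequality and (\ref{rate}) now give (\ref{R4}). In addition, (\ref{jensen}) gives, for every $u>0$,
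\begin{equation}\label{typical}
\Phi_\alpha(t)\le C/u^2+\exp\left(-te^{-2u/T}/2\right).
\end{equation}
Thus $\Phi_\alpha$ reaches any fixed level within an Arrhenius time. A super-Arrhenius growth of $\tau_\alpha$ can come only from the tail of $\Phi_\alpha$.

\section{The non-Arrhenius relaxation of the disclination subsystem}

Suppose that, within a distance $R$ of the origin, the disclination moments fill the cone $\Omega>0$ and nothing else. When aligned, they create a field close to $A\ln R$ at the apex. This logarithmic growth is familiar from magnet design \cite{Halbach}. Appendix 1 shows how to make the alignment hold in equilibrium, whatever the surrounding medium does. Precisely, for large $R$ and $L\ge C_\ep R$, the disorder has probability at least $\exp(-C_\ep R^3)$ of placing at the origin a disclination moment with
\begin{equation}\label{slow}
\av{\gamma_0}\le4R^{-2(A-\ep)/T}.
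\end{equation}
By (\ref{jensen}),
\begin{equation}\label{LB}
\Phi_\alpha(t)\ge\exp\left(-C_\ep R^3-4tR^{-2(A-\ep)/T}\right).
\end{equation}

For the opposite bound we must deal with thermal fluctuations, which can raise the field of the ball of radius $R$ as high as $2A\ln R$. We show that they do not last. As in \cite{CMRT}, we estimate the persistence by the Feynman--Kac formula.

Let $f^y$ denote the function $f$ evaluated after flipping $\sigma_y$. With $\sigma_0$ held fixed, the Dirichlet form is
$$
{\cal E}(f)=\sum_{y\ne0}{\cal E}_y(f),\qquad {\cal E}_y(f)=\frac12\av{\gamma_y(f^y-f)^2}.
$$
Take now a constant $\lambda=\lambda(\ep)$, and let $e_y$ indicate that $y$ is excited. When $e_y=1$ we have $\gamma_y\ge1/2$, and the flip multiplies the Gibbs weight by at least $e^{\lambda/T}$. The inequality $f^2\le2(f-f^y)^2+2(f^y)^2$ therefore gives
$$
\av{e_yf^2}\le8{\cal E}_y(f)+2e^{-\lambda/T}\av{f^2}.
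$$
For $N=\sum_{1\le s<R}n_s$ it follows that
\begin{equation}\label{form}
\av{Nf^2}\le8{\cal E}(f)+Ce^{-\lambda/T_1}\ln R\,\av{f^2}.
\end{equation}
If $\lambda$ and then $R$ are large, (\ref{shell}) and (\ref{chain}) give
$$
|h_0|\le|H_R|+(A+\ep)\ln R+C_0N,
$$
where $C_0$ does not depend on $\lambda$.

Introduce the events ${\cal N}=\{C_0N>\ep\ln R\}$ and ${\cal B}=\{|H_R|>\ep\ln R\}$. Outside both of them,
$$
\gamma_0\ge\omega=\frac12R^{-2(A+3\ep)/T}.
$$
Since $1_{\cal N}\le C_0N/(\ep\ln R)$, (\ref{form}) gives $\av{1_{\cal N}f^2}\le{\cal E}(f)+\av{f^2}/2$ for large $\lambda$ and $R$. Using $1\le1_{\cal N}+1_{\cal B}+\gamma_0/\omega$, we obtain
$$
{\cal E}(f)+\av{(\gamma_0+1_{\cal B})f^2}\ge\frac\omega2\av{f^2}.
$$
By the Feynman--Kac formula, the mean of $\exp[-\int_0^t(\gamma_0+1_{\cal B})\,dt']$ is at most $e^{-\omega t/2}$. As $e^{-u}\le e^{-u-v}+v$ for $u,v\ge0$, this implies $\phi(t)\le e^{-\omega t/2}+t\pi({\cal B})$. We average over the disorder and use (\ref{far}). For large $R$ and all $L$, the result is
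\begin{equation}\label{UB}
\Phi_\alpha(t)\le\exp\left(-\frac t4R^{-2(A+3\ep)/T}\right)+\frac t{p_\alpha}\exp(-R^{3-\ep}).
\end{equation}

It remains to optimize over $R$, as is usual for rare regions \cite{RSP}. Put
$$
q_-=3+2(A-\ep)/T,\qquad q_+=3+2(A+3\ep)/T .
$$
At fixed $T$, take $R$ within a factor of two of $t^{1/q_-}$ in (\ref{LB}), and of $t^{1/q_+}$ in (\ref{UB}). Then
$$
t^{(3-\ep)/q_++o(1)}\le-\ln\Phi_\alpha(t)\le t^{3/q_-+o(1)} .
$$
Letting $\ep\to0$ proves (\ref{R2}).

Now let $T\to0$. Integrating (\ref{LB}) with $R$ of order $T^{-1/3}$, we find
$$
T\ln\tau_\alpha\ge\frac23(A-\ep)\ln(1/T)-C_\ep .
$$
By (\ref{UB}), the times between $R^{q_+}$ and $(2R)^{q_+}$ contribute at most $C(2R)^{2q_+}\exp(-R^{3-\ep})$ to $\tau_\alpha$. For $R\ge T^{-1/(3-2\ep)}$ and small $T$, this is below $\exp(-R^{3-\ep}/2)$, which is summable over $R$. Hence
$$
\tau_\alpha\le\left(2T^{-1/(3-2\ep)}\right)^{q_+}+C .
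$$
Letting $\ep\to0$ proves (\ref{R1}).

The proof of (\ref{UB}) does not use $p_0>0$ or $p_\beta>0$. If disclination moments fill the whole lattice, then $\xi_s=O(1/s)$, and (\ref{UB}) holds with $A$ replaced by zero. In that case the exponent in (\ref{R2}) becomes $1$, and $T\ln\tau_\alpha=o(\ln(1/T))$. The laws (\ref{R1}) and (\ref{R2}) thus require positional disorder as well as the long-range interaction.

\section{Conclusions}

In the model considered, the two defect subsystems relax by different laws. The dislocation persistence decays exponentially, with a bounded activation energy. The activation energy of the mean disclination lifetime grows as $T_*\ln(1/T)$. The disclination persistence has a stretched tail, whose exponent $T/(T+T_*)$ tends to one on heating and to zero on cooling. The single constant $T_*$ is fixed by the elastic kernel. It does not depend on the concentrations, the biases or the coupling to dislocations.

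By (\ref{R1}) and (\ref{R4}),
$$
w_\alpha\tau_\alpha=(1/T)^{(T_*+o(1))/T},
$$
which is a quantitative form of the decoupling of translation from rotation discussed in \cite{V08}. By (\ref{UB}), $\tau_\alpha$ stays finite at every positive temperature, so it has no Vogel--Fulcher singularity.

The scope of these statements should be kept in mind. They concern lifetimes, and not the spectral gap of the dynamics. The super-Arrhenius part comes from rare regions, as (\ref{typical}) shows it must. The frozen disorder and the common axis are assumptions of the model. The assignment of the kernels to the two kinds of defects is taken from \cite{V08}, and the proofs apply to whichever species carries the $r^{-3}$ kernel.

\section{Appendix 1 (the conical regions)}

Here we prove (\ref{slow}). The cone will be aligned by a sequence of dilute clusters. The surrounding medium might cancel their bias, so we keep two possible values of the bias available.

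Choose two points $b'\neq b''$ in the support of the bias distribution. Put $\Delta=|b'-b''|$ and $5\theta=T_1\ln\cosh(\Delta/T_1)$. Then $T\ln\cosh(\Delta/T)\ge5\theta$ for all $T\le T_1$. We take large integers $d$, $M$, $\lambda$, $I$, $R$, in this order, with $M$ a power of two. Set $r_i=M^{I+1-i}R$ and assume $L\ge32r_0$.

In the ball $|y|\le r_0$ we place disclination moments on the following sets, and leave all other sites empty:
\begin{itemize}
\item the core, which consists of the origin and all sites with $0<|y|\le R$ and $\Omega(y/|y|)>0$;
\item the clusters $D_i=\{y\in\Gamma_{r_i}\cap d\mathbb{Z}^3:\ \Omega(y/|y|)\ge\frac12\max\Omega\}$, for $1\le i\le I$.
\end{itemize}
The biases in the clusters must lie within $\theta/8$ of a value $b\in\{b',b''\}$. This value is chosen below as a function of the exterior disorder. Given that disorder, the prescription has probability at least $\exp(-Cr_0^3)=\exp(-C_\ep R^3)$.

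The size $|D_i|$ is of order $(r_i/d)^3$, and on $D_i$ the kernel is positive and of order $r_i^{-3}$. Put $F_i=H_{2r_i}$. Then $F_1$ depends only on the exterior moments, and
$$
F_{i+1}=F_i+\sum_{y\in D_i}K(y)\sigma_y,\qquad F_{I+1}=H_R .
$$
By (\ref{smooth}), the moments outside $D_i$ create on $D_i$ the field $F_i+O(1/M)+O(1/R)$. By homogeneity of $K$ and (\ref{norm}), the interaction energy within $D_i$ is $O(d^{-3}|D_i|)$.

{\it Choice of the bias.} Let ${\cal W}_b=\{|F_1+b|\le\theta\}$. Consider the exterior moments alone, with the ball empty. Let $b$ be whichever of $b'$, $b''$ gives ${\cal W}_b$ the smaller Boltzmann weight, and let $\tilde b$ be the other value. If this weight is zero, then $\pi({\cal W}_b)=0$.

Otherwise, compare the energy of the interior moments on the two events, including their coupling to the exterior. On either event the exterior field acting on them is bounded. The interior moments outside $D_1$ number at most $Cr_2^3\le C(d/M)^3|D_1|$, and by (\ref{norm}) their energy is at most of this order. Thus, up to an error of at most $2\theta|D_1|$, the interior energy is zero on ${\cal W}_b$ and equals $-(b-\tilde b)\sum_{D_1}\sigma_y$ on ${\cal W}_{\tilde b}$. Summing over the interior moments, we get
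$$
\pi({\cal W}_b)\le\frac{\pi({\cal W}_b)}{\pi({\cal W}_{\tilde b})}
\le\frac{e^{4\theta|D_1|/T}}{\cosh^{|D_1|}(\Delta/T)}\le e^{-\theta|D_1|/T}.
$$

{\it Growth of the field in the clusters.} Fix all moments outside $D_i$ and suppose that $F_i+b\ge\theta$. The case $F_i+b\le-\theta$ is symmetric. Up to a factor $\exp(Cd^{-3}|D_i|/T)$, the conditional distribution on $D_i$ is that of independent moments in fields $g_y\ge\theta/2$. Put
$$
u_y=\frac{\theta K(y)}{4\max_{D_i}K}\ge c,\qquad z=\tanh\frac{\theta}{4T_1}.
$$
For the independent moments, the mean of $e^{-u_y\sigma_y/T}$ is
$$
\frac{\cosh((g_y-u_y)/T)}{\cosh(g_y/T)}\le e^{-zu_y/T}.
$$
For large $d$, Markov's inequality shows that $\sum u_y\sigma_y\ge\frac z2\sum u_y$, except with probability $e^{-c|D_i|/T}$. In that case $F_{i+1}-F_i\ge cd^{-3}$. Taking $I$ large enough, we reach $|H_R|\ge\lambda$.

{\it Growth of the field in the core.} For $s<R$ we have $\xi_s=A\ln2+O(1/s)$. Suppose that $n_s\le\lambda^{-2}$ for all $\ln R\le s<R$. By (\ref{step}), the modulus of the field then increases by at least $A\ln2-C\lambda^{-2}-C/s>0$ at each of these scales, so it stays above $\lambda$. The smaller scales contribute $O(\ln\ln R)$. Hence $|h_0|\ge(A-\ep)\ln R$ for large $\lambda$ and $R$.

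By (\ref{peierls}), the total probability of the exceptions in the three steps is at most
$$
(I+1)\,e^{-c(R/d)^3/T}+\sum_{s\ge\ln R}e^{-s^3/4\lambda T}\le R^{-2A/T}.
$$
The last inequality holds for large $R$, uniformly in $T\le T_1$. Now (\ref{slow}) follows from (\ref{rate}).

\section{Appendix 2 (the field of distant moments)}

Here we prove (\ref{veryfar}). We find many values of the field which the average over a cube is unlikely to cross as the cube shrinks. The argument combines coarse graining in the manner of \cite{LP}, an iteration in the spirit of quantitative homogenization \cite{AS}, and the stopping cubes of \cite{JN}.

Recall that $\lambda=(\ep/4)\ln R$. Put
$$
\kappa=R^{-8},\qquad j_*=8\log_2R,\qquad \ell_j=R^{16j},\qquad \rho=\ell_{j_*}^4 .
$$
We may assume $L\ge\rho$, since otherwise $H_\rho=0$. Let $\Pi_j$ be the averaging over the dyadic blocks of side $\ell_j$. Write $f_Q$ for the mean of $f$ over $Q$, and $\|f\|_Q$ for its root mean square. A cube of side $r\ge\rho$ that is a union of $\ell_{j_*}$-blocks will be called admissible. The whole lattice counts as such a cube. A small constant $\delta$, independent of $R$, will be fixed later. The constants $C$ do not depend on it.

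{\it Boundary terms.} Suppose that $|f|\le2$ and that $f$ vanishes within a distance $d$ of a block of side $\ell$. By (\ref{smooth}), $Kf$ varies over the block by at most $C\ell/(1+d)$. So for admissible $Q$, for $j\le j_*$, and for $f$ vanishing on $Q$,
\begin{equation}\label{b1}
\sum_Q|(1-\Pi_j)Kf|\le C\ell_j^2r^2\ln r\le\kappa|Q| .
\end{equation}
This applies to $K1_Q=-K1_{Q^c}$. Outside $Q$ the same estimate for $K1_Q$ holds up to the distance $r$, and at distances $d>r$ the variation is at most $C\ell r^3/d^4$. Thus $(1-\Pi_j)K1_Q$ has $\ell^1$ norm $O(\kappa|Q|)$. By symmetry of $K$ and $\Pi_j$,
\begin{equation}\label{b2}
(K\Pi_jS)_Q=X_Q+O(\kappa),\qquad\mbox{where }X_Q=(KS)_Q .
\end{equation}

{\it The block free energy.} Fix $0\le j<j_*$. Put $G=\Pi_j(K+\Lambda)\Pi_j$, so that $0\le G\le2\Lambda$, and write $U=U'-\frac12S\cdot GS$. In $U'$ the disclination kernel is $(K-\Pi_jK\Pi_j)-\Lambda\Pi_j$. Its last term acts inside $\ell_j$-blocks. The term in brackets is at most $C\ell_j|x-y|^{-4}$ in modulus for $|x-y|\ge10\ell_j$, and its absolute row sums are at most $C\ln2\ell_j$.

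Consequently, for a block $B$ of side $\ell_{j+1}$, the terms of $U'$ that join $B$ to its exterior have total modulus at most
$$
C\ell_j\ell_{j+1}^2\ln\ell_{j+1}\le\kappa|B| .
$$
Let $U_B$ consist of the terms of $U'$ inside $B$, and define
$$
\psi_B(k)=\frac T{|B|}\ln\sum_{\sigma\ {\rm in}\ B}\exp\frac{k|B|S_B-U_B}T,\qquad \psi=\EE\psi_B .
$$
The function $\psi$ is smooth and convex, with $|\psi'|\le p_\alpha$. Since $|U_B|\le C|B|$, we have $\psi(k)=p_\alpha|k|+O(1)$. Convexity then gives $\psi'(k)\ge p_\alpha-C/k$ for $k>0$, whence
$$
\int_{\lambda/2}^\infty\psi''\,dk\le C/\lambda .
$$

{\it Good levels.} Call $k\in[\lambda-\Lambda,2\lambda+\Lambda]$ good if
\begin{equation}\label{good}
|\psi'(k+u)-\psi'(k)|\le2\delta|u|\qquad\mbox{for }|u|\le1/\delta .
\end{equation}
The Hardy--Littlewood inequality states that the maximal function of $f$ exceeds $u$ on a set of measure at most $C\|f\|_1/u$. Applied to $\psi''$ on $[\lambda/2,\infty)$, it shows that the other values of $k$ have measure at most $C/(\delta\lambda)$.

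The map $k\mapsto a=k-\Lambda\psi'(k)$ covers $[\lambda,2\lambda]$, and $|da/dk|\le1+\Lambda\psi''$. So the image of the values that are not good also has measure at most $C/(\delta\lambda)$. Removing these images for all $j<j_*$ removes a measure of at most $C/(\delta\ep)\le\lambda/2$. We can therefore select nonrandom levels
$$
\lambda\le a_0<a_1<\ldots<a_{R^3}\le2\lambda,\qquad a_{i+1}-a_i\ge R^{-3},
$$
each of which is the image of a good $k$ for every $j$.

{\it One step of coarse graining.} Fix $j$, a selected level $a$, and a corresponding good $k$. Put $m=\psi'(k)$, so that $k=a+\Lambda m$. For an admissible cube $Q$ of side $r$ let
$$
Y=\|\Pi_{j+1}S-m\|_Q^2,\qquad W=\|\Pi_jS-m\|_Q^2 .
$$
We claim that, with probability at least $1-2e^{-r}$,
\begin{equation}\label{one}
Y\le C\delta\left(W+\|K\Pi_jS-a\|_Q^2\right)+C\kappa .
\end{equation}

Consider first the disorder. Let $\vartheta_B$ be the maximum of $|\psi_B-\psi|$ on $[k-1/\delta,k+1/\delta]$. A change of the disorder at one site changes $|B|\psi_B$ on this interval by at most $C\ln^2R$. By the Efron--Stein inequality, the variance of $\psi_B$ at each point is at most $C\ln^4R/|B|$, and $|B|\ge R^{48}$. Both functions are $1$-Lipschitz, so a grid of mesh $\kappa/4$ gives $\EE\vartheta_B\le\kappa$.

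The variables $\vartheta_B$ are independent and at most $C\lambda$, and $Q$ contains at least $r^2$ blocks. By Hoeffding's inequality their average over $Q$ exceeds $2\kappa$ with probability at most $\exp(-c\kappa^2r^2/\lambda^2)\le e^{-r}$. Fix a disorder for which it does not.

Let $\pi_0$ be the product over $B\subset Q$ of the block distributions that define $\psi_B(k)$. For a possible value $z$ of $S_B$, take $u=(z-m)/2\delta$. Markov's inequality and (\ref{good}) give
$$
\frac T{|B|}\ln\pi_0(S_B=z)\le\psi_B(k+u)-\psi_B(k)-uz\le2\vartheta_B-\frac{(z-m)^2}{4\delta}.
$$
There are at most $2|B|+1$ such values. Hence
\begin{equation}\label{ref}
\left\langle\exp\frac{|Q|Y}{4\delta T}\right\rangle_0\le\exp\frac{C\kappa|Q|}T,\qquad \av Y_0\le C\kappa ,
\end{equation}
where the second bound follows from the first by Jensen's inequality.

Now fix the moments outside $Q$. Put $f=(S-m)1_Q$ and $v=G(S-f)-k$. The field $v$ does not depend on the moments inside $Q$. The conditional Gibbs distribution is proportional to $\pi_0e^{\Xi/T}$, where
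$$
\Xi=v\cdot f+\frac12f\cdot Gf+O(\kappa|Q|).
$$
The function $\Pi_j(S-f-m)$ vanishes on $Q$. By (\ref{b1}), replacing $v$ by $\Pi_{j+1}v$ therefore changes $v\cdot f$ by $O(\kappa|Q|)$. Also $0\le\frac12f\cdot Gf\le\Lambda|Q|W$. With $V=\|v\|_Q^2$ we obtain
$$
-V-Y-C\kappa\le\Xi/|Q|\le V+Y+\Lambda W+C\kappa .
$$
By Jensen's inequality and (\ref{ref}), $\av{e^{\Xi/T}}_0\ge\exp[-|Q|(V+C\kappa)/T]$. The density of the conditional distribution relative to $\pi_0$ is thus at most
$$
\exp\left[|Q|(2V+Y+\Lambda W+C\kappa)/T\right].
$$
We combine this with the first bound in (\ref{ref}) and with Markov's inequality. Except with probability $e^{-\kappa|Q|/T}\le e^{-r}$,
$$
Y/4\delta\le2V+Y+\Lambda W+C\kappa .
$$
Finally, $Y\le W$, and on $Q$
$$
v=\Pi_j(K\Pi_jS-a)+\Lambda(\Pi_jS-m)-Gf .
$$
Hence $\sqrt V\le\|K\Pi_jS-a\|_Q+3\Lambda\sqrt W$, and (\ref{one}) follows.

{\it Iteration.} Let $Q$ be a dyadic cube of side $r\ge\rho$. For $i\ge0$ let $Q^i$ be the concentric cube of side $3^ir$, or the whole lattice if $3^ir\ge L$. Call $Q$ regular if (\ref{one}) holds on every $Q^i$, for every $j<j_*$ and every selected level. The probability that $Q$ is not regular is at most $Cj_*R^3e^{-r}$.

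Introduce the norm $\|f\|_*=\sup_i3^{-i/2}\|f\|_{Q^i}$. Split $f$ into its parts inside and outside $Q^{i+1}$. Using (\ref{norm}) for the first part and (\ref{smooth}) for the second, we get
$$
\|Kf-(Kf)_{Q^i}\|_{Q^i}\le C\sum_{n>i}3^{i-n}\|f\|_{Q^n}\le C3^{i/2}\|f\|_* .
$$
Adding up the differences of successive means gives
\begin{equation}\label{cz}
\|Kf-(Kf)_Q\|_*\le C\|f\|_* .
\end{equation}

Let $Q$ be regular, and put $Z_j=\inf_z\|\Pi_jS-z\|_*^2$, where $z$ runs over constants. On each $Q^i$, orthogonality gives
$$
W=Y+\|\Pi_jS-\Pi_{j+1}S\|_{Q^i}^2\le Y+\|\Pi_jS-z\|_{Q^i}^2
$$
for every $z$. For small $\delta$ the term $Y$ is absorbed by the left side of (\ref{one}). Since $K$ annihilates constants, (\ref{one}), (\ref{cz}) and (\ref{b2}) imply
$$
Z_{j+1}\le C\delta Z_j+C\delta(X_Q-a)^2+C\kappa .
$$
Here $Z_0\le1$ and $2^{-j_*}=\kappa$. If $C\delta\le1/2$, it follows that $Z_{j_*}\le C\delta(X_Q-a)^2+C\kappa$.

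Let $X^*$ be the function equal to $X_{Q'}$ on each dyadic cube $Q'$ of side $\rho$. By (\ref{b2}) and (\ref{cz}), $\|X^*-X_Q\|_Q\le C\sqrt{Z_{j_*}}+C\kappa$. We now fix $\delta$ so small that, for every regular $Q$ and every selected level,
\begin{equation}\label{osc}
\|X^*-X_Q\|_Q\le\frac1{10}|X_Q-a|+\zeta,\qquad \zeta=CR^{-4}.
\end{equation}
For large $R$ the levels are at least $6\zeta$ apart.

{\it Crossing the levels.} Let ${\cal F}_i$ be the family of maximal dyadic cubes of side at least $\rho$ with $X_Q\ge a_i$. The whole lattice has $X=0$, so each of these cubes has a parent. Let ${\cal G}_i$ consist of those members of ${\cal F}_i$ that are regular and have only regular ancestors.

Take $Q\in{\cal G}_i$, and let $z<a_i$ be the value of $X$ on its parent. The cube fills one eighth of its parent, so (\ref{osc}) gives
$$
X_Q\le z+\sqrt8\,[(a_i-z)/10+\zeta]\le a_i+3\zeta .
$$
Applied to $Q$ itself, (\ref{osc}) now gives $\|X^*-X_Q\|_Q\le1.3\,\zeta$. The members of ${\cal F}_{i+1}$ inside $Q$ are disjoint, and on each of them the mean of $X^*-X_Q$ is at least $3\zeta$. They therefore fill a fraction of $Q$ not exceeding $(1.3/3)^2<1/e$.

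Every member of ${\cal G}_{i+1}$ lies in a member of ${\cal G}_i$. Hence ${\cal G}_{R^3}$ fills at most a fraction $e^{-R^3}$ of the lattice. A site with $X^*>2\lambda$ lies either in a cube of this family or in a dyadic cube of side at least $\rho$ that is not regular. The expected fraction of such sites is thus at most
$$
e^{-R^3}+\sum_{r\ge\rho}Cj_*R^3e^{-r}\le2e^{-R^3}.
$$
Reversing all signs and biases gives the same bound for $X^*<-2\lambda$.

By (\ref{smooth}) and (\ref{norm}), $X^*(x)$ differs by $O(1)$ from $\sum_{|y-x|>\rho}K(x-y)S_y$. By translation invariance this sum has the distribution of $H_\rho$ for every $x$. This proves (\ref{veryfar}).

\section*{References}
\begin{thebibliography}{20}

\bibitem{Nelson} Nelson D R 1983 Order, frustration, and defects in liquids and glasses {\it Phys. Rev.} B {\bf 28} 5515

\bibitem{Tarjus} Tarjus G, Kivelson S A, Nussinov Z and Viot P 2005 The frustration-based approach of supercooled liquids and the glass transition: a review and critical assessment {\it J. Phys.: Condens. Matter} {\bf 17} R1143

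\bibitem{V08} Vasin M G 2008 A description of $\alpha$- and $\beta$-relaxation in supercooled liquids within the framework of the continuous theory of defects {\it Preprint} arXiv:0809.1603

\bibitem{V11} Vasin M G 2010 Gauge theory description of glass transition {\it Preprint} arXiv:1010.0061

\bibitem{SV26} Son L D and Vasin M G 2026 Statistical gauge theory of structural glasses: equilibrium scenarios and glass-forming ability {\it Preprint} arXiv:2607.28786

\bibitem{Trachenko} Trachenko K 2006 Slow dynamics and stress relaxation in a liquid as an elastic medium {\it Preprint} cond-mat/0611648

\bibitem{OB} Ozawa M and Biroli G 2023 Elasticity, facilitation, and dynamic heterogeneity in glass-forming liquids {\it Phys. Rev. Lett.} {\bf 130} 138201

\bibitem{Novikov} Novikov S V 2015 Far tails of the density of states in amorphous organic semiconductors {\it Preprint} arXiv:1508.01817

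\bibitem{BHM} Bartholdi L, Hartarsky I and Mitrofanov I 2026 Super-Arrhenius relaxation of the triangular plaquette model in any dimension {\it Preprint} arXiv:2606.16259

\bibitem{JGC} Jung Y, Garrahan J P and Chandler D 2005 Dynamical exchanges in facilitated models of supercooled liquids {\it J. Chem. Phys.} {\bf 123} 084509

\bibitem{ALS} Andersson J, Lindgren E and Shahgholian H 2013 Optimal regularity for the no-sign obstacle problem {\it Commun. Pure Appl. Math.} {\bf 66} 245

\bibitem{Halbach} Halbach K 1980 Design of permanent multipole magnets with oriented rare earth cobalt material {\it Nucl. Instrum. Methods} {\bf 169} 1

\bibitem{CMRT} Cancrini N, Martinelli F, Roberto C and Toninelli C 2008 Kinetically constrained spin models {\it Probab. Theory Relat. Fields} {\bf 140} 459

\bibitem{RSP} Randeria M, Sethna J P and Palmer R G 1985 Low-frequency relaxation in Ising spin-glasses {\it Phys. Rev. Lett.} {\bf 54} 1321

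\bibitem{LP} Lebowitz J L and Penrose O 1966 Rigorous treatment of the van der Waals--Maxwell theory of the liquid--vapor transition {\it J. Math. Phys.} {\bf 7} 98

\bibitem{AS} Armstrong S N and Smart C K 2016 Quantitative stochastic homogenization of convex integral functionals {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 49} 423

\bibitem{JN} John F and Nirenberg L 1961 On functions of bounded mean oscillation {\it Commun. Pure Appl. Math.} {\bf 14} 415

\end{thebibliography}
\end{document}
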